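\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sF}{\mathsf{F}}
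\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\St}{St}

\title{Quantization of Kubo and Kitaev traces\\ without a metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the higher Kubo and Kitaev pairings of Ludewig and Thiang are quantized on any separable Hilbert space, as soon as finitely many operator products are trace-class or have absolutely convergent loop sums. Both pairings are instances of one formula, whose quantum is proportional to the volume of a convex polytope. On $\Z^n$ this gives quantization for off-diagonal decay of any order $\alpha>n$, and we show that quantization fails for $\alpha=n$ in every even dimension. We also answer a question of Ludewig and Thiang: locally compact idempotents of finite propagation have trivial pairings.
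\end{abstract}

\section{Introduction}

There are two well-known position-space traces for the Hall conductance of a planar insulator with Fermi projection $P$. The Kubo formula uses two half-planes $X_1,X_2$, and Kitaev's formula \cite{Kitaev} uses three sectors $A,B,C$. If $P$ is sufficiently local, then
\[
2\pi i\cdot\Tr\big(P[[X_1,P],[X_2,P]]\big)\in\Z,\qquad
12\pi i\cdot\Tr\big(APBPCP-APCPBP\big)\in\Z .
\]

Ludewig and Thiang \cite{LT25} extended both statements to every degree $n$. Let $T$ be an idempotent $P$ if $n$ is even, and an invertible operator $U$ if $n$ is odd. Put $T_j=P$, respectively $T_j=U^{(-1)^j}$. They consider the trace $[T;X_1,\dots,X_n]$ of
\begin{equation}\label{eq:Omega}
\Omega=\sum_{\sigma\in\fS_{n+1}}\sgn(\sigma)\,X_{\sigma_0}T_0X_{\sigma_1}T_1\cdots X_{\sigma_n}T_n,\qquad X_0=1,
\end{equation}
for half-spaces $X_1,\dots,X_n$ in a proper metric space. They also consider the trace $[T;A_0,\dots,A_n]$ in which $X_0,\dots,X_n$ are replaced by the pieces of a partition. Their main theorem states that
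\begin{equation}\label{eq:LT}
[T;X_1,\dots,X_n]\in q_n\Z,\qquad [T;A_0,\dots,A_n]\in\frac{q_n}{n!}\Z,
\end{equation}
where
\[
q_{2m}=\frac{m!}{(2\pi i)^m},\qquad q_{2m+1}=\frac{(2m+1)!}{(2\pi i)^m\,m!}.
\]
It assumes that the sets are coarsely transverse and that the $T_j$ have finite propagation and are locally trace-class up to a scalar matrix. More recently, Martinian and Stoiber \cite{MS} obtained the Kubo case for operators on $\R^n$ that decay faster than every polynomial, and for polynomially transverse half-spaces.

\paragraph{Main results.}
We show that \eqref{eq:LT} is a statement of pure operator theory. Let $A_0,\dots,A_n$ be mutually annihilating idempotents on a Hilbert space with sum $1$. There is a number $L$, depending only on $n$, such that the Kitaev pairing with $P$ is quantized whenever the finitely many products
\[
A_{j_0}PA_{j_1}P\cdots A_{j_{\ell-1}}PA_{j_0},\qquad \ell\le L,\quad\{j_0,\dots,j_{\ell-1}\}=\{0,\dots,n\},
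\]
are trace-class. The same holds for invertibles. For matrices, it is enough that the corresponding sums over closed loops converge absolutely.

More generally, we label the pieces by the points of a finite set $V\subset\R^n$ and put $X_i=\sum_v v_iA_v$. Under the analogous condition, together with a compactness condition, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:volume}
[T;X_1,\dots,X_n]\in q_n\cdot\vol(\operatorname{conv}V)\cdot\Z .
\end{equation}
The unit cube and the standard simplex yield the two halves of \eqref{eq:LT}. The pairing is moreover constant along paths that are continuous only in operator norm. This has the following consequences.
\begin{enumerate}[(i)]
\item On $\Z^n$ with conical pieces, \eqref{eq:LT} holds when the matrix entries are $O(|x-y|^{-\alpha})$ for some $\alpha>n$. For every even $n$ it fails at $\alpha=n$, even for orthogonal projections for which $\Omega$ has finite rank (Corollary~\ref{cor:decay}, Theorem~\ref{thm:sharp}).
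\item It holds in all degrees under the non-uniform decay bounds of the mobility gap regime, with no ergodicity assumption. It also holds on spaces of exponential growth if the decay is fast enough (Corollary~\ref{cor:decay}).
\item For finite propagation operators, transversality is needed at one scale only (Corollary~\ref{cor:fp}).
\item Locally compact idempotents of finite propagation have trivial pairings (Corollary~\ref{cor:vanish}). This answers the question in the closing remark of \cite{LT25}.
\end{enumerate}

\paragraph{Method of proof.}
From $T$ and a partition $A_0,\dots,A_n$ we build an invertible matrix $G$ of Laurent polynomials, such that $G-1$ is trace-class and the Kitaev pairing is $q_n/n!$ times the degree of $G$ on a torus. Each step of the construction removes one piece of the partition and adds one circle. The step with $l+1$ pieces contributes a factor $l$, which is the ratio of the volumes of a prism and a cone over the same base. The construction takes place in a universal algebra and uses finitely many words, which explains the bound $L$. General label sets are reduced to simplices by an exact decomposition over flags. Homotopy $K$-theory and coarse cohomology are not needed, so we also obtain an elementary proof of \eqref{eq:LT} in all degrees, which was regarded as hard to find in \cite{LT25}.

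\paragraph{History.}
For $n=2$, abstract quantization criteria are known. Ludewig and Thiang \cite{LT23} derive one from Kitaev's determinant formula (see \cite{EF,Thiang}) and apply it to rapidly decaying idempotents on spaces of polynomial growth. Thiang and Xia \cite{TX} use Carey--Pincus theory. The hypotheses of these criteria differ from ours, and we do not claim to contain them. The deterministic mobility gap regime in the plane is treated in \cite{EGS,Shapiro}. For covariant random families and the trace per unit volume, see \cite{BES,PSB}.

In higher degrees, the closest results are \cite{LT25} and \cite{MS}. The latter names the mobility gap regime as a possible further application. A sequel on approximate finite propagation is announced in \cite{LT25}; we have not seen it. Engel and Ludewig \cite{EL} compare coarse pairings of finite propagation operators with index pairings, and also allow local Schatten conditions.

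Several ideas below are borrowed. Induction on the degree through boundary maps is the strategy of \cite{LT25}, and our flag partitions generalize the partition attached there to a collection of half-spaces. Ideals spanned by the words that contain prescribed generators occur in Cuntz's noncommutative simplicial complexes \cite{Cuntz}. The auxiliary circles are the flux parameters of \cite{AS,NTW}, and we use the standard matrix for the boundary map of $K$-theory \cite{Milnor}. Vanishing results for strictly local projections go back to \cite{CMST,KF}, which use modules over Laurent polynomials, and to \cite{SR} for non-periodic planar lattices.

\paragraph{Structure of the paper.}
Section~\ref{sec:pairings} defines the pairings and states the main theorem. Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:proof} contains the proof. Section~\ref{sec:geometry} derives the geometric consequences and shows that the decay threshold is sharp.

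\tableofcontents

\section{Trace pairings on a Hilbert space}\label{sec:pairings}

Let $\cH$ be a separable Hilbert space, with Schatten ideals $\sL_p$ and norms $\|\cdot\|_p$. All operators are bounded. Fix $n\ge1$ and put
\[
m=\lfloor n/2\rfloor,\qquad N=2m+1 .
\]
We keep the notation $T$, $T_j$ of the introduction. The \emph{letters} are $P$ if $n$ is even, and $U,U^{-1}$ if $n$ is odd. For $k+1$ points of $\R^k$ we write
\[
D(v_0,\dots,v_k)=\det(v_1-v_0,\,v_2-v_1,\,\dots,\,v_k-v_{k-1}).
\]
This is $k!$ times the oriented volume of the simplex they span. For $k=0$ it is $1$.

\subsection{Labelled partitions, paths and loops}

\begin{definition}[Labelled partitions]
Let $V\subset\R^n$ be a finite set that lies in no affine hyperplane, and let $Y$ be its convex hull. A \emph{$V$-partition} is a family of idempotents $(A_v)_{v\in V}$ on $\cH$ with $\sum_vA_v=1$ and $A_vA_w=0$ for $v\ne w$. Its \emph{coordinates} are $X_i=\sum_vv_iA_v$, $i=1,\dots,n$.
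\end{definition}

\begin{example}
Let $e_0=0$ and let $e_1,\dots,e_n$ be the standard basis. For the \emph{simplex} $V=\{e_0,\dots,e_n\}$, a $V$-partition is a partition $A_0,\dots,A_n$, and $X_i=A_i$. For the \emph{cube} $V=\{0,1\}^n$, it is the same as a collection of commuting idempotents $X_1,\dots,X_n$. The volumes of $Y$ are $1/n!$ and $1$.
\end{example}

\begin{definition}[Paths and loops]
A \emph{path} of length $\ell\ge0$ is a word
\[
\gamma=A_{v_0}S_1A_{v_1}\cdots S_\ell A_{v_\ell},
\]
where the $S_j$ are letters. It is a \emph{loop} if $v_\ell=v_0$. It is \emph{spanning} if its vertices $v_0,\dots,v_\ell$ lie in no affine hyperplane, and \emph{interior} if they lie in no single facet of $Y$. We also write $\gamma$ for the operator given by the word.
\end{definition}

Spanning paths are interior. For the simplex, both notions mean that every vertex is visited.

\subsection{Summability conditions}

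Our first hypothesis is the following.
\begin{description}
\item[(TC$_L$)] Every spanning loop of length at most $L$ is trace-class.
\end{description}

The second is an alternative for operators given as matrices. Suppose that $\cH=\bigoplus_{x\in M}\cH_x$ for a countable set $M=\bigsqcup_vM_v$, and that $A_v$ is the orthogonal projection onto $\bigoplus_{x\in M_v}\cH_x$. Let $K\colon M\times M\to[0,\infty)$ be a symmetric function such that the blocks of every letter $S$ satisfy
\begin{equation}\label{eq:K}
\|S_{xx}\|\le K(x,x),\qquad \|S_{xy}\|_2\le K(x,y)\quad(x\ne y).
\end{equation}
For a loop $\gamma$ with vertices $v_0,\dots,v_{\ell-1},v_0$, put
\[
\Sigma(\gamma)=\sum_{x_0\in M_{v_0}}\cdots\sum_{x_{\ell-1}\in M_{v_{\ell-1}}}K(x_0,x_1)K(x_1,x_2)\cdots K(x_{\ell-1},x_0).
\]
\begin{description}
\item[(AC$_L$)] We have $\Sigma(\gamma)<\infty$ for every spanning loop $\gamma$ of length at most $L$.
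\end{description}
In this setting we extend the trace by $\Tr S=\sum_x\Tr S_{xx}$ to all operators with $\sum_x\|S_{xx}\|_1<\infty$.

\begin{lemma}\label{lem:AC}
Let $\gamma$ be a path with at least two different vertices.
\begin{enumerate}[\normalfont(1)]
\item If $\gamma$ is a loop with $\Sigma(\gamma)<\infty$, then $\Tr\gamma$ is defined, and it is unchanged by cyclic rotation of $\gamma$.
\item If $\Sigma$ is finite on the loop that runs through the vertices of $\gamma$ forwards and then backwards, then $\gamma$ is Hilbert--Schmidt.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert the projections onto finite subsets of $M$ between the letters and pass to the strong limit. This shows that $\gamma_{xy}$ is the sum of the products $(S_1)_{xx_1}\cdots(S_\ell)_{x_{\ell-1}y}$ over $x_j\in M_{v_j}$, whenever that series converges absolutely. Each product has an off-diagonal factor, so its Hilbert--Schmidt norm is at most $K(x,x_1)\cdots K(x_{\ell-1},y)$. Summing over the $x_j$, squaring, and summing over $x,y$ gives (2). For a loop there are at least two off-diagonal factors, so the same bound holds in trace norm. Then (1) follows from Fubini's theorem.
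\end{proof}

The last hypothesis is a compactness condition.
\begin{description}
\item[(CP$_L$)] For some $\nu\ge1$, every product of $\nu$ interior paths of length at most $L$ is compact.
\end{description}

\subsection{The pairing and its quantization}

Expanding the coordinates in \eqref{eq:Omega} gives
\begin{equation}\label{eq:expand}
\Omega=\sum_{v_0,\dots,v_n\in V}D(v_0,\dots,v_n)\,A_{v_0}T_0A_{v_1}T_1\cdots A_{v_n}T_n .
\end{equation}
Only affinely independent tuples contribute. Hence $\Omega^\circ:=\sum_vA_v\Omega A_v$ is a linear combination of spanning loops of length $n+1$.

\begin{definition}[Trace pairing]
Assume (TC$_{n+1}$) or (AC$_{n+1}$). We set
\[
[T;X_1,\dots,X_n]:=\Tr\Omega^\circ .
\]
For the simplex we also write $[T;A_0,\dots,A_n]$.
\end{definition}

If $\Omega$ is trace-class, the pairing is $\Tr\Omega$. For the simplex, \eqref{eq:expand} is the antisymmetrization of $A_0T_0\cdots A_nT_n$ in the $A_j$. So the definition extends both pairings of \cite{LT25}.

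\begin{theorem}\label{thm:main}
For every $n\ge1$ there is an integer $L=L(n)\ge n+1$ with the following property. Let $(A_v)$ be a $V$-partition with $V\subset\R^n$, and suppose that $T$ satisfies {\normalfont(TC$_L$)} or {\normalfont(AC$_L$)}.
\begin{enumerate}[\normalfont(1)]
\item The number $q_n^{-1}[T;X_1,\dots,X_n]$ is an integer linear combination of volumes of simplices with vertices in $V$. In particular, for the simplex,
\[
[T;A_0,\dots,A_n]\in\frac{q_n}{n!}\Z .
\]
\item If {\normalfont(CP$_L$)} holds as well, then
\[
[T;X_1,\dots,X_n]\in q_n\vol(Y)\,\Z .
\]
\item The pairing is constant along any norm-continuous family $(T^{(t)})_{t\in[0,1]}$ each member of which satisfies {\normalfont(TC$_L$)} or {\normalfont(AC$_L$)}.
\item If $n\ge2$ and all spanning loops of length at most $L$ have finite rank, then the pairing is zero.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. From now on, $L$ denotes this number.

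\begin{remark}
For the simplex and the cube, every value allowed by the theorem occurs, by the Euclidean examples of \cite[\S5.5]{LT25}. For $n\ge2$, condition (CP$_L$) cannot be omitted in (2). Indeed, a cube partition with $A_v=0$ for $v\notin\{e_0,\dots,e_n\}$ gives a Kitaev pairing, and this can equal $q_n/n!$.
\end{remark}

For the cube, the hypotheses follow from a condition on commutators.

\begin{corollary}
Let $X_1,\dots,X_n$ be commuting idempotents. Suppose that
\[
[T,X_{\sigma_1}]\,R_1\,[T,X_{\sigma_2}]\cdots R_{n-1}\,[T,X_{\sigma_n}]\in\sL_1
\]
for all $\sigma\in\fS_n$ and all $R_j$ in the unital algebra generated by the $X_i$ and the letters. Then $[T;X_1,\dots,X_n]\in q_n\Z$.
\end{corollary}

\begin{proof}
If $v_i\ne w_i$, then $A_vSA_w=\pm A_v[S,X_i]A_w$. Also $[U^{-1},X_i]=-U^{-1}[U,X_i]U^{-1}$. A spanning loop has $n$ linearly independent steps $v_j-v_{j-1}$. A non-zero term of their determinant assigns distinct coordinates to these steps, such that each step changes its coordinate. So the loop is trace-class. An interior path changes every coordinate, so a product of $n$ interior paths is trace-class too. Now apply Theorem~\ref{thm:main}(2).
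\end{proof}

\subsection{Comparison to the theory of Helton and Howe}

Let $n$ be even, and write $\St(x_1,\dots,x_n)=\sum_{\sigma\in\fS_n}\sgn(\sigma)x_{\sigma_1}\cdots x_{\sigma_n}$. This vanishes if one argument is $1$. Suppose that $P=\iota\varpi$ with $\varpi\iota=1$, and put $x_j=\varpi X_j\iota$. Sorting \eqref{eq:Omega} by $\sigma_0$ gives
\begin{equation}\label{eq:St}
\Omega=\sum_{j=0}^n(-1)^jX_j\,\iota\,\St(x_0,\dots,\widehat{x_j},\dots,x_n)\,\varpi=\iota\,\St(x_1,\dots,x_n)\,\varpi ,
\end{equation}
because $x_0=1$. Traces of such antisymmetric sums were studied by Helton and Howe \cite{HH} for operators that commute modulo Schatten ideals. In the next statement the commutators are not even assumed to be compact.

\begin{corollary}
Let $n$ be even and let $V$ be the vertex set of $Y$. Let $(a_v)_{v\in V}$ be operators with $\sum_va_v=1$, and put $x_j=\sum_vv_ja_v$. Suppose that $a_{v_1}\cdots a_{v_\ell}$ is trace-class whenever $v_1,\dots,v_\ell$ lie in no single facet of $Y$. Then
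\[
\Tr\St(x_1,\dots,x_n)\in q_n\vol(Y)\,\Z .
\]
\end{corollary}

\begin{proof}
Let $A_v$ be the coordinate projections of $\cH^{V}$. Put $\iota\xi=(\xi)_v$, $\varpi(\xi_v)_v=\sum_va_v\xi_v$ and $P=\iota\varpi$. The only non-zero block of a path of length $\ell\ge1$ is $a_{v_1}\cdots a_{v_\ell}$. So (TC$_L$) holds, and (CP$_L$) holds with $\nu=2$. The operator $\varpi\Omega\iota=\St(x_1,\dots,x_n)$ is trace-class by \eqref{eq:expand}. The claim follows from \eqref{eq:St} and Theorem~\ref{thm:main}(2).
\end{proof}

\section{Cyclic cocycles, the degree and restricted traces}\label{sec:tools}

\subsection{Odd cocycles and the degree}

Let $\sC$ be a complex algebra, possibly without unit. A multilinear form $\varphi(R_0,\dots,R_k)$ on $\sC$ is \emph{cyclic} if rotating its arguments by one place multiplies it by $(-1)^k$. Its Hochschild coboundary is
\[
b\varphi(R_0,\dots,R_{k+1})=\sum_{j=0}^k(-1)^j\varphi(R_0,\dots,R_jR_{j+1},\dots,R_{k+1})+(-1)^{k+1}\varphi(R_{k+1}R_0,R_1,\dots,R_k).
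\]
We say that $U$ is \emph{invertible in $1+\sC$} if $U-1$ and $U^{-1}-1$ lie in $\sC$. For such $U$ and a form $\varphi$ in $N+1$ variables, put
\[
\langle\varphi,U\rangle=\varphi(U-1,U^{-1}-1,\dots,U-1,U^{-1}-1).
\]
We use the following standard fact \cite[III.3, Prop.~3]{Connes}, applied to the unitization of $\sC$.

\begin{proposition}\label{prop:Connes}
If $\varphi$ is cyclic and $b\varphi=0$, then $\langle\varphi,UU'\rangle=\langle\varphi,U\rangle+\langle\varphi,U'\rangle$. If $\varphi=b\phi$ with $\phi$ cyclic, then $\langle\varphi,U\rangle=0$.
\end{proposition}

For an invertible Laurent polynomial $G=\sum_{y\in\Z^N}G_yz^y$ with coefficients in some algebra, define the finite sum
\[
\omega(G)=\sum_{y_0=0,\;y_1,\dots,y_N\in\Z^N}D(y_0,\dots,y_N)\,G_{y_1-y_0}(G^{-1})_{y_2-y_1}\cdots G_{y_N-y_{N-1}}(G^{-1})_{y_0-y_N}.
\]
The constant coefficients $G_0$ and $(G^{-1})_0$ do not occur in it.

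\begin{lemma}\label{lem:deg}
Continuous maps $G$ from the torus $\T^N$ to the group of invertible operators of the form $1+\text{compact}$ have a homotopy invariant $\deg G\in\Z$ with the following properties. If $G^{\pm1}-1$ are Laurent polynomials with trace-class coefficients, then
\begin{equation}\label{eq:deg}
\deg G=\frac{(2\pi i)^m\,m!}{N!}\,\Tr\omega(G).
\end{equation}
If these coefficients have finite rank and $N\ge3$, then $\deg G=0$.
\end{lemma}

\begin{proof}
For a smooth map $G\colon\T^N\to\mathrm{GL}_k(\C)$, the number
\[
\frac{(-1)^m\,m!}{(2\pi i)^{m+1}N!}\int_{\T^N}\Tr\,(dG\,G^{-1})^N
\]
is the integral of the odd Chern character. It is a homotopy invariant, and it is an integer because the Chern character of a torus is integral. In general, let $\Pi_k$ be finite rank orthogonal projections increasing to $1$. The maps $1+\Pi_k(G-1)\Pi_k$ converge uniformly to $G$. For large $k$ they are therefore invertible and mutually homotopic, and their common invariant defines $\deg G$.

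For trace-class coefficients, the convergence holds in trace norm together with first derivatives. So the integral formula holds for $G$ itself. Expanding the determinant $D$ gives
\[
(2\pi i)^N\Tr\omega(G)=\int_{\T^N}\Tr\big((dG\,dG^{-1})^m\,dG\,G^{-1}\big)=(-1)^m\int_{\T^N}\Tr\,(dG\,G^{-1})^N,
\]
which proves \eqref{eq:deg}.

If the coefficients have finite rank, $G$ is the direct sum of an identity and an invertible matrix over $\C[z_1^{\pm1},\dots,z_N^{\pm1}]$. By the Bass--Heller--Swan theorem \cite{BHS}, $K_1$ of this ring is its group of units. So the matrix is stably a product of elementary matrices and a unit $g$, and $G$ has the same degree as $g$. Finally, $(dg\,g^{-1})^N=0$ for a scalar function $g$ and $N\ge3$.
\end{proof}

\subsection{Restricted traces and cochains}

Let $\sA$ be a unital complex algebra containing mutually annihilating idempotents $A_0,\dots,A_n$ with sum $1$, and put $I=\{0,\dots,n\}$. For $\beta\subseteq I$, let $J_\beta$ be the span of those products of elements of $\sA$ in which every $A_j$ with $j\in\beta$ occurs as a factor. These are ideals, they decrease as $\beta$ grows, and $J_\beta J_{\beta'}\subseteq J_{\beta\cup\beta'}$. Put $J=J_I$.

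\begin{definition}[Restricted traces]
A \emph{restricted trace} is a linear functional $\tau$ on $\sA$ with $\tau(SS')=\tau(S'S)$ whenever $S\in J_\beta$, $S'\in J_{\beta'}$ and $\beta\cup\beta'=I$.
\end{definition}

Fix such a $\tau$, and extend it to $M_r(\sA)$ using the matrix trace $\tr$.

Let $\sX$ be a set on which a lattice $\Lambda$ acts freely with finitely many orbits. Let $s$ assign a subset $s(x,y)\subseteq I$ to each pair of points of $\sX$, symmetrically and $\Lambda$-invariantly, with
\begin{equation}\label{eq:triangle}
s(x,z)\subseteq s(x,y)\cup s(y,z).
\end{equation}
A \emph{kernel} is a $\Lambda$-invariant function $R\colon\sX\times\sX\to M_r(\sA)$ with finitely many non-zero entries in each row. By \eqref{eq:triangle}, the kernels with $R(x,y)\in M_r(J_{s(x,y)})$ form an algebra $\sC(\sX,s)$ under matrix multiplication. We suppress the size $r$.

A \emph{$k$-cochain} is an antisymmetric $\Lambda$-invariant function $\theta\colon\sX^{k+1}\to\C$. Its coboundary is
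\[
\delta\theta(x_0,\dots,x_{k+1})=\sum_j(-1)^j\theta(x_0,\dots,\widehat{x_j},\dots,x_{k+1}).
\]
We call $\theta$ \emph{admissible} if $\theta(x_0,\dots,x_k)\ne0$ implies $\bigcup_{i,j}s(x_i,x_j)=I$. The coboundary of an admissible cochain is admissible. In analogy with the character map of \cite{LT25}, put
\[
\varphi_\theta(R_0,\dots,R_k)=\sum_{\sX^{k+1}/\Lambda}\theta(x_0,\dots,x_k)\,\tau\big(R_0(x_0,x_1)\cdots R_k(x_k,x_0)\big).
\]
This is a finite sum. We abbreviate $\langle\theta,U\rangle=\langle\varphi_\theta,U\rangle$.

\begin{lemma}\label{lem:cochain}
If $\theta$ is admissible, then $\varphi_\theta$ is cyclic on $\sC(\sX,s)$ and $b\varphi_\theta=-\varphi_{\delta\theta}$.

More generally, let $l\in I$ and suppose that $\theta$ is admissible for $s\cup\{l\}$. Then both identities hold on those tuples from $\sC(\sX,s)$ that have at least one member in $\sC(\sX,s\cup\{l\})$.
\end{lemma}

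\begin{proof}
By \eqref{eq:triangle}, all the sets $s(x_i,x_j)$ of a tuple are contained in the union of $s$ over its cyclically consecutive pairs. So in every product that occurs with non-zero weight, the factors lie in ideals $J_\beta$ whose index sets cover $I$. Such a product may be rotated under $\tau$. Cyclicity now follows from the antisymmetry of $\theta$.

Expand the matrix products in $b\varphi_\theta$. The $j$-th term, $0\le j\le k$, gives $\tau(R_0(x_0,x_1)\cdots R_{k+1}(x_{k+1},x_0))$ the weight $(-1)^j\theta(x_0,\dots,\widehat{x_{j+1}},\dots,x_{k+1})$. After one rotation, the last term gives it the weight
\[
(-1)^{k+1}\theta(x_{k+1},x_1,\dots,x_k)=-\theta(x_1,\dots,x_{k+1}).
\]
These weights add up to $-\delta\theta$.
\end{proof}

\subsection{Cones and prisms}

For $0\le l\le n$, consider the subset
\[
\sX_l=\{e_0,\dots,e_l\}\times\Z^{N-l}\subset\R^l\times\R^{N-l}=\R^N,
\]
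with $\Lambda=\Z^{N-l}$ acting by translation. Denote the coordinates of $\R^N$ by $u_1,\dots,u_N$. A point $x\in\{e_j\}\times\Z^{N-l}$ has \emph{colour} $c(x)=j$. Put
\[
s_l(x,y)=\{c(x),c(y)\}\cup\{l+1,\dots,n\},\qquad\sC_l=\sC(\sX_l,s_l).
\]
The $N$-cochain $D$ is closed, by Stokes' theorem. It is admissible, because a tuple that misses a colour lies in a hyperplane.

Now let $l\ge1$, and define the \emph{base} and the \emph{prism} by
\[
\sF=\sX_l\cap\{u_l=0\},\qquad\sP=\sF+\{0,e_l\}\ \subset\ \sF+\Z e_l=\sX_{l-1}.
\]
We think of $\sX_l$ as the \emph{cone} over $\sF$. On $\sX_{l-1}$, and hence on $\sP$, put
\[
s'(x,y)=\begin{cases}s_{l-1}(x,y)&\text{if }u_l(x)\ne u_l(y),\\ s_{l-1}(x,y)\setminus\{l\}&\text{if }u_l(x)=u_l(y).\end{cases}
\]
This satisfies \eqref{eq:triangle}. The cochain $D$ is still admissible for $s'$, since it vanishes on tuples with constant $u_l$.

The algebra $\sD=\sC(\sF,s_l)$ contains $\sI=\sC(\sF,s_{l-1})$ as an ideal. Let $\sC$ be either $\sC_l$ or $\sC(\sP,s')$, and let $\res\colon\sC\to\sD$ be the restriction of kernels to $\sF\times\sF$. In both cases, an entry joining $\sF$ to its complement carries the index $l$. Hence
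\begin{equation}\label{eq:defect}
\res(RR')-\res(R)\res(R')\in\sI .
\end{equation}

\begin{proposition}\label{prop:cone}
Let $U$ be invertible in $1+\sC_l$ and let $W$ be invertible in $1+\sC(\sP,s')$. If $\res(U^{\pm1}-1)\equiv\res(W^{\pm1}-1)$ modulo $\sI$, then
\[
\langle D,W\rangle=l\cdot\langle D,U\rangle .
\]
\end{proposition}

\begin{proof}
We treat the cone and the prism together. Let $\sZ$ be $\sX_l$ or $\sP$, let $\sC$ be its algebra, and put $\kappa=1/l$ or $\kappa=1$ accordingly. Let $D_{\sF}$ be the $(N-1)$-cochain $D$ of the hyperplane $\{u_l=0\}\cong\R^{N-1}$. Let $\eta$ be the cochain on $\sZ$ that equals $D_{\sF}$ on tuples in $\sF$ and vanishes on all other tuples. Since $\delta D_{\sF}=0$, the cochain $\delta\eta$ is supported on tuples that have exactly one point outside $\sF$ and contain all the colours $0,\dots,l-1$. So $\delta\eta$ is admissible.

\emph{Step 1: comparison of $D$ with $\delta\eta$.} Consider the vector field
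\[
\xi=\frac1l\Big(\sum_{j<l}u_j\partial_j+(u_l-1)\partial_l\Big)\quad\text{for the cone},\qquad\xi=(u_l-1)\partial_l\quad\text{for the prism}.
\]
It is $\Z^{N-l}$-invariant and has divergence one. By Stokes' theorem, the cochain
\[
\zeta(x_0,\dots,x_{N-1})=N!\int_{[x_0,\dots,x_{N-1}]}\xi\,\lrcorner\,(du_1\wedge\dots\wedge du_N),
\]
obtained by integrating over affine simplices, satisfies $\delta\zeta=D$. The $l$-th component of $\xi$ on $\{u_l=0\}$ is $-\kappa$. Therefore $\zeta=(-1)^lN\kappa\,D_{\sF}$ on tuples in $\sF$.

Moreover, $\zeta$ vanishes on tuples that lie in a hyperplane to which $\xi$ is tangent. This applies to tuples that miss a colour $j<l$. For $j\ge1$ they lie in $\{u_j=0\}$. For $j=0$ they lie in $\{u_1+\dots+u_l=1\}$ in the cone and in $\{u_1+\dots+u_{l-1}=1\}$ in the prism. It also applies to tuples in the top $\{u_l=1\}$ of the prism. Hence $\zeta'=\zeta-(-1)^lN\kappa\,\eta$ is admissible. Since $D=(-1)^lN\kappa\,\delta\eta+\delta\zeta'$, Lemma~\ref{lem:cochain} and Proposition~\ref{prop:Connes} give
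\begin{equation}\label{eq:step1}
\langle D,\,\cdot\,\rangle=(-1)^lN\kappa\,\langle\delta\eta,\,\cdot\,\rangle\qquad\text{on invertibles in }1+\sC .
\end{equation}

\emph{Step 2: the pairing with $\delta\eta$ only depends on the restriction modulo $\sI$.} Let $\phi$ be the average of $\varphi_{D_{\sF}}$ over the $N$ rotations of its arguments. This is a cyclic form on $\sD$, and it is the same for the cone and the prism. Put $\psi=b\phi$. The cochain $D_{\sF}$ is admissible for $s_{l-1}=s_l\cup\{l\}$. By the second part of Lemma~\ref{lem:cochain}, we have $\phi=\varphi_{D_{\sF}}$ and $\psi=0$ whenever one of the arguments lies in $\sI$.

Consider the form $b(\res^*\phi)-\res^*\psi$ on $\sC$. It is given by the formula for $b\phi$, with each product of two neighbouring arguments replaced by the defect \eqref{eq:defect}. So we may replace $\phi$ by $\varphi_{D_{\sF}}$ in every term. The defect has the entries $\sum_{y\notin\sF}R(x,y)R'(y,x')$. We thus obtain the sum from the proof of Lemma~\ref{lem:cochain}, restricted to the terms in which the omitted point lies outside $\sF$ and all other points lie in $\sF$. Its weights add up to $-\delta\eta$, and so
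\[
\varphi_{\delta\eta}=\res^*\psi-b(\res^*\phi).
\]
As $\res^*\phi$ is cyclic, Proposition~\ref{prop:Connes} yields
\[
\langle\delta\eta,U\rangle=\psi\big(\res(U-1),\res(U^{-1}-1),\dots,\res(U-1),\res(U^{-1}-1)\big),
\]
and likewise for $W$. The two right-hand sides agree, because $\psi$ vanishes when an argument lies in $\sI$. The claim now follows from \eqref{eq:step1}.
\end{proof}

\section{Proof of the quantization theorem}\label{sec:proof}

We first construct the Laurent polynomial $G$ algebraically. We then prove the theorem for the simplex, and finally reduce the general case to it.

\subsection{Exchanging a piece of the partition for a circle}

For any two elements $a,a'$ of a unital algebra, put $p=1-a'a$ and $p'=1-aa'$. Using $ap=p'a$ and $pa'=a'p'$, one checks that the matrices
\[
W(z)=\begin{pmatrix}a+p'a&-zp'\\ z^{-1}p&a'\end{pmatrix},\qquad
W(z)^{-1}=\begin{pmatrix}a'&zp\\ -z^{-1}p'&a+p'a\end{pmatrix}
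\]
are inverse to each other. Define
\[
G(a,a')=W(z)W(1)^{-1}.
\]
Since $W(z)-W(1)$ involves only $p$ and $p'$, the coefficients of $G(a,a')^{\pm1}-1$ have entries in the ideal generated by $p$ and $p'$. Also $G(1,1)=1$.

We identify kernels on $\sX_{l-1}=\sF+\Z e_l$ with Laurent polynomials in $z$ whose coefficients are kernels on $\sF$. The coefficient of $z^t$ consists of the entries at $(x,y+te_l)$, where $x,y\in\sF$.

\begin{proposition}\label{prop:step}
Let $1\le l\le n$ and let $U$ be invertible in $1+\sC_l$. Put $a=1+\res(U-1)$, and let $a'\in1+\sD$ be congruent to $1+\res(U^{-1}-1)$ modulo $\sI$. Then $G(a,a')$ is invertible in $1+\sC_{l-1}$, with the matrix size doubled, and
\[
\langle D,G(a,a')\rangle=l\cdot\langle D,U\rangle .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:defect}, we have $p,p'\in\sI$. This gives the first claim. It also shows that $W(z)$ and $W(1)$ are invertible in $1+\sC(\sX_{l-1},s')$. The form $\varphi_D$ is a cyclic cocycle on this larger algebra, so
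\[
\langle D,G(a,a')\rangle=\langle D,W(z)\rangle-\langle D,W(1)\rangle .
\]
The last term vanishes, because the entries of $W(1)^{\pm1}$ do not change $u_l$.

Number the two blocks by $0$ and $1$. The $(i,j)$-block of $W(z)^{\pm1}$ changes $u_l$ by $j-i$. So, up to translation, the tuples that contribute to $\langle D,W(z)\rangle$ are those in which $u_l$ equals the block index. This means that $\langle D,W(z)\rangle=\langle D,W\rangle$, where $W$ is the matrix $W(1)$ read as a kernel on the prism, with block $i$ placed on $\sF+ie_l$. This $W$ is invertible in $1+\sC(\sP,s')$. The restrictions of $W$ and $W^{-1}$ to $\sF$ are $a+p'a\equiv a$ and $a'$. Now Proposition~\ref{prop:cone} applies.
\end{proof}

Suppose now that $\sA$ contains $T$, and also $T^{-1}$ if $n$ is odd. The induction starts with the following element.

\begin{lemma}\label{lem:start}
There is an invertible $U_n$ in $1+\sC_n$, independent of $\tau$, with
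\[
\langle D,U_n\rangle=c_n\,\tau(\Omega^\circ),\qquad c_n=\begin{cases}1&n\text{ odd},\\ N!/(m!)^2&n\text{ even}.\end{cases}
\]
\end{lemma}

\begin{proof}
The map $S\mapsto(A_iSA_j)_{i,j}$ is multiplicative, and $A_iSA_j\in J_{\{i,j\}}$. If $n$ is odd, then $N=n$, and we let $U_n-1$ be the image of $U-1$. Since $D$ vanishes on tuples with a repeated point, the formula is immediate from \eqref{eq:expand}.

If $n$ is even, then $N=n+1$. Let $U_n-1$ be the image of $(z-1)P$, where $z$ corresponds to the last coordinate. Then $U_n^{-1}-1$ is the image of $(z^{-1}-1)P$. Put $P_j=[P,X_j]$, so that $A_vP_jA_w=(w_j-v_j)A_vPA_w$. By \eqref{eq:expand},
\[
\Omega=\sum_{\sigma\in\fS_n}\sgn(\sigma)P_{\sigma_1}\cdots P_{\sigma_n}P .
\]
Expanding the determinant $D$ along the row of the last coordinate gives
\[
\langle D,U_n\rangle=\sum_{i=0}^n(-1)^i\lambda_i\,\tau\Big(\sum_jA_j\Theta_iA_j\Big),\qquad
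\Theta_i=\sum_{\sigma\in\fS_n}\sgn(\sigma)P_{\sigma_1}\cdots P_{\sigma_i}\,P\,P_{\sigma_{i+1}}\cdots P_{\sigma_n}P .
\]
Here $\lambda_i$ is the constant term of the product $f_0\cdots f_N$, where $f_j=z^{(-1)^j}-1$, after $f_i$ has been replaced by $z\,df_i/dz$.

We have $PP_j=P_j(1-P)$ and $(1-P)P_j=P_jP$. So $\Theta_i=\Omega$ for even $i$, and $\Theta_i=0$ for odd $i$. For even $i$, the number $\lambda_i$ is the constant term of $z(z-1)^m(z^{-1}-1)^{m+1}$, which is $\binom{2m+1}{m}$. There are $m+1$ even indices, and $(m+1)\binom{2m+1}{m}=c_n$.
\end{proof}

Apply Proposition~\ref{prop:step} successively for $l=n,n-1,\dots,1$, starting from $U_n$. For $l\ge2$, take $a'$ to be $a_0':=1+\res(U^{-1}-1)$. In the last step, put $p_0=1-a_0'a$ and take
\[
a'=(1+p_0+\dots+p_0^{\,n})\,a_0' .
\]
Then $1-a'a=(1-a_0'a)^{n+1}$ and $1-aa'=(1-aa_0')^{n+1}$ lie in $\sI^{n+1}$. For $l=1$, the algebras $\sD$ and $\sI$ consist of the Laurent polynomial matrices over $J_{I\setminus\{1\}}$ and over $J$. Kernels on $\sX_0=\Z^N$ are Laurent polynomials in $N$ variables, and $\langle D,G\rangle=\tau(\tr\omega(G))$. We have proved the following.

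\begin{corollary}\label{cor:G}
There are matrices $a,a'$ of Laurent polynomials in $N-1$ variables over $\sA$, independent of $\tau$, such that $G=G(a,a')$ has these properties.
\begin{enumerate}[\normalfont(1)]
\item The coefficients of $1-a'a$, $1-aa'$ and $G^{\pm1}-1$ have entries in $J^{n+1}$.
\item The coefficients of $a-1$ have entries in $J_{I\setminus\{1\}}$.
\item $\tau(\tr\omega(G))=n!\,c_n\,\tau(\Omega^\circ)$ for every restricted trace $\tau$.
\end{enumerate}
\end{corollary}

\subsection{Integrality for the simplex}

Let $\sA$ now be the universal algebra generated by a partition $A_0,\dots,A_n$ and by an idempotent ($n$ even) or an invertible element and its inverse ($n$ odd). Inserting $1=\sum_jA_j$ between letters shows that $J_\beta$ is spanned by the paths that visit every index in $\beta$.

By Corollary~\ref{cor:G}(3), the element $\tr\omega(G)-n!\,c_n\Omega^\circ$ is annihilated by every restricted trace. By linear algebra, it is a finite linear combination of commutators $\gamma\gamma'-\gamma'\gamma$, where $\gamma,\gamma'$ are paths that together visit all of $I$. Apply the map $S\mapsto\sum_jA_jSA_j$. It kills such a commutator unless each of the two paths starts where the other ends, and in that case it fixes the commutator. Hence
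\begin{equation}\label{eq:universal}
\sum_jA_j\,\tr\omega(G)\,A_j-n!\,c_n\Omega^\circ=\sum_{i=1}^k\mu_i\,(\gamma_i\gamma_i'-\gamma_i'\gamma_i),\qquad\mu_i\in\C,
\end{equation}
where all $\gamma_i\gamma_i'$ and $\gamma_i'\gamma_i$ are spanning loops. We choose $L=L(n)\ge n+1$ so large that:
\begin{enumerate}[(a)]
\item the loops in \eqref{eq:universal} have length at most $L$;
\item the entries in Corollary~\ref{cor:G}(1) are linear combinations of products of $n+1$ spanning paths of total length at most $L/2$;
\item the entries in Corollary~\ref{cor:G}(2) are linear combinations of paths of length at most $L$ that visit all of $I\setminus\{1\}$.
\end{enumerate}

\begin{proposition}\label{prop:simplex}
Let $A_0,\dots,A_n$ and $T$ be operators on $\cH$ satisfying {\normalfont(TC$_L$)} or {\normalfont(AC$_L$)}, and evaluate $G$ on them. Then $G^{\pm1}-1$ have trace-class coefficients, and
\begin{equation}\label{eq:index}
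[T;A_0,\dots,A_n]=\frac{q_n}{n!}\cdot\deg G .
\end{equation}
In particular, Theorem~\ref{thm:main}{\normalfont(1), (3), (4)} hold for the simplex.
\end{proposition}

\begin{proof}
Consider a product of $n+1$ spanning paths as in (b). It is zero unless consecutive endpoints match. If they match, two of the $n+2$ endpoints coincide, so the product has a spanning loop of length at most $L$ as a factor. It is therefore trace-class under (TC$_L$). Under (AC$_L$), each of the $n+1\ge2$ paths is Hilbert--Schmidt by Lemma~\ref{lem:AC}(2). In both cases, all the entries in Corollary~\ref{cor:G}(1) are trace-class.

Next, $\Tr(\gamma_i\gamma_i')=\Tr(\gamma_i'\gamma_i)$. Under (TC$_L$) this follows from Lidskii's theorem, since both products are trace-class and have the same non-zero eigenvalues with multiplicity. Under (AC$_L$) it is Lemma~\ref{lem:AC}(1). Taking the trace of \eqref{eq:universal} now gives
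\[
\Tr\omega(G)=n!\,c_n\,[T;A_0,\dots,A_n].
\]
For both parities we have $(2\pi i)^m\,m!\,c_n/N!=1/q_n$. So \eqref{eq:index} follows from \eqref{eq:deg}.

The coefficients of $G$ are fixed polynomials in the $A_j$ and the letters. A norm-continuous family $T^{(t)}$ therefore gives a homotopy of $G$, which proves (3). If the spanning loops of length at most $L$ have finite rank, then so do the coefficients of $G^{\pm1}-1$, by the first paragraph. Since $N\ge3$ for $n\ge2$, part (4) follows from Lemma~\ref{lem:deg}.
\end{proof}

\begin{lemma}\label{lem:vanish}
In the situation of Proposition~\ref{prop:simplex}, let $j\in I$ and $\nu\ge1$. Suppose that every product of $\nu$ paths, each of length at most $L$ and each visiting all of $I\setminus\{j\}$, is compact. Then $[T;A_0,\dots,A_n]=0$.
\end{lemma}

\begin{proof}
Reordering the partition only changes the sign of the pairing, so we may take $j=1$. Put $h=1-a$. By (c), $h^\nu$ is compact at every point of $\T^{N-1}$. So $a''=\sum_{i<\nu}h^i$ is an inverse of $a$ modulo compact operators, and so is $a'$.

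Deform the pair $(a,a')$ linearly to $(a,a'')$, and then to $(1,1)$ along the pairs $\big(1-th,\sum_{i<\nu}(th)^i\big)$. Throughout, the two members are inverse to each other modulo compact operators. Applying $G(\cdot,\cdot)$ gives a homotopy from $G$ to $1$ through invertible operators of the form $1+\text{compact}$. Thus $\deg G=0$.
\end{proof}

\subsection{Integrality for general labels}

Let $(A_v)$ be a $V$-partition satisfying (TC$_L$) or (AC$_L$). A \emph{flat} is the affine hull of a non-empty subset of $V$. A \emph{flag} is a chain $F=(F_0\subset\dots\subset F_n)$ of flats with $\dim F_j=j$. With $F_{-1}=\emptyset$, a flag defines the partition
\[
A_j^F=\sum_{v\in V\cap(F_j\setminus F_{j-1})}A_v,\qquad j=0,\dots,n .
\]
Points $v_j\in F_j\setminus F_{j-1}$, $j=0,\dots,n$, are always affinely independent. So every spanning loop of this partition is a finite sum of spanning loops of $(A_v)$ of the same length. Proposition~\ref{prop:simplex} therefore applies to
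\[
[T;F]:=[T;A_0^F,\dots,A_n^F].
\]

\begin{lemma}\label{lem:flags}
\leavevmode
\begin{enumerate}[\normalfont(1)]
\item Choose a point $o(E)\in E$ in each flat $E$, and put $D_F=D(o(F_0),\dots,o(F_n))$. Then
\[
[T;X_1,\dots,X_n]=\sum_FD_F\cdot[T;F].
\]
\item Let $F$ be a flag and $0\le j<n$. The sum of $[T;F']$ over all flags $F'$ with $F'_i=F_i$ for $i\ne j$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For an affinely independent tuple $\mathbf v=(v_0,\dots,v_n)$ in $V$, put
\[
t(\mathbf v)=\Tr(A_{v_0}T_0\cdots A_{v_n}T_nA_{v_0}).
\]
For $\sigma\in\fS_{n+1}$, let $F(\mathbf v,\sigma)$ be the flag whose $j$-th flat is spanned by $v_{\sigma_0},\dots,v_{\sigma_j}$. By \eqref{eq:expand},
\[
[T;X_1,\dots,X_n]=\sum_{\mathbf v}D(\mathbf v)\,t(\mathbf v),\qquad
[T;F]=\sum_{\mathbf v}\ \sum_{\sigma:\,F(\mathbf v,\sigma)=F}\sgn(\sigma)\,t(\mathbf v).
\]
Exchanging $\sigma_j$ and $\sigma_{j+1}$ reverses the sign of $\sigma$ and changes only the $j$-th flat. This proves (2).

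For (1), we must show that $D(\mathbf v)=\sum_\sigma\sgn(\sigma)D_{F(\mathbf v,\sigma)}$. For $\emptyset\ne\beta\subseteq\{0,\dots,n\}$, write the chosen point of the flat spanned by $(v_i)_{i\in\beta}$ as $\sum_{i\in\beta}\lambda_i^\beta v_i$ with $\sum_i\lambda_i^\beta=1$. The resulting change of vertices is triangular, so
\[
\sgn(\sigma)\,D_{F(\mathbf v,\sigma)}=D(\mathbf v)\prod_{j=0}^n\lambda_{\sigma_j}^{\{\sigma_0,\dots,\sigma_j\}} .
\]
These products sum to $1$ over $\sigma$, as one sees by grouping the permutations according to $\sigma_n$ and using induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $o(E)\in E\cap V$ in Lemma~\ref{lem:flags}(1). Then $|D_F|/n!$ is the volume of a simplex with vertices in $V$. Parts (1), (3) and (4) follow from Proposition~\ref{prop:simplex}.

Now assume (CP$_L$). Call a flat \emph{facial} if it is the affine hull of a face of $Y$, where $Y$ itself counts as a face. Call a flag facial if all its flats are. We claim that $[T;F]=0$ if $F$ is not facial.

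Let $j<n$ be the largest index for which $F_j$ is not facial. Choose any points $v_i\in V\cap(F_i\setminus F_{i-1})$ for $i\ne j+1$, and suppose that they lie in the hyperplane $H$ of a facet. Then $F_j\subseteq H$. On the other hand $F_{j+1}\not\subseteq H$, since $F_{j+1}$ and $v_{j+2},\dots,v_n$ span $\R^n$. So $F_j=F_{j+1}\cap H$. Then $F_j\cap Y$ is the intersection of the faces $F_{j+1}\cap Y$ and $H\cap Y$. It is thus a face, and it spans $F_j$, which is a contradiction. Consequently, every path of the partition $A^F$ that visits all indices other than $j+1$ is a sum of interior paths of $(A_v)$. Lemma~\ref{lem:vanish} proves the claim.

For a facial flat $E$, choose $o(E)$ to be the barycentre of the corresponding face. The simplices $[o(F_0),\dots,o(F_n)]$ of the facial flags form the barycentric subdivision of $Y$. For a facial flag $F$ and $j<n$, there is exactly one other facial flag $F'$ that differs from $F$ only in position $j$. By Lemma~\ref{lem:flags}(2) and the claim, $[T;F']=-[T;F]$. The two simplices lie on opposite sides of their common facet, so $D_F$ and $D_{F'}$ have opposite signs as well. Any two simplices of the subdivision are joined by a chain of such neighbours. Therefore
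\[
\sgn(D_F)\,[T;F]=\frac{q_n}{n!}\,k
\]
for one integer $k$ and all facial flags $F$. Since $\sum|D_F|=n!\vol(Y)$ over these flags, Lemma~\ref{lem:flags}(1) gives $[T;X_1,\dots,X_n]=q_n\vol(Y)\,k$.
\end{proof}

\section{Consequences for metric spaces}\label{sec:geometry}

In this section, $V$ is the vertex set of $Y$, and $A_v$ multiplies by the indicator function of $M_v$, for a partition $M=\bigsqcup_vM_v$ of a metric space. We measure transversality by the function
\[
\varrho(x)=\max_{H\text{ facet of }Y}\ \dist\Big(x,\bigcup_{v\notin H}M_v\Big).
\]
For the simplex, this is the largest distance from $x$ to a piece. For the cube, it is the largest distance from $x$ to one of the half-spaces or their complements. In these two cases, coarse transversality in the sense of \cite{LT25} means that all sublevel sets of $\varrho$ are bounded.

\subsection{Finite propagation}

Let $M$ be proper, let $\cH$ carry a non-degenerate representation of $C_0(M)$, and let the $M_v$ be Borel sets. We identify a Borel set $B$ with its multiplication operator, and write $B_R$ for its $R$-thickening. If $S$ has propagation bound $R$, then $SB=B_RSB$ and $BS=BSB_R$.

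\begin{corollary}\label{cor:fp}
Suppose that the letters have propagation bound $R$ and that the single set $\{\varrho\le LR\}$ is bounded. Suppose also that $BA_vSA_w\in\sL_{n+1}$ for all letters $S$, all $v\ne w$ and all bounded Borel sets $B$. Then $[T;X_1,\dots,X_n]\in q_n\vol(Y)\Z$.
\end{corollary}

\begin{proof}
Let $\gamma$ be an interior path of length at most $L$. For each facet $H$, it has a vertex outside $H$, so its range is supported within distance $LR$ of $\bigcup_{v\notin H}M_v$. Hence $\gamma=B\gamma$ for the bounded set $B=\{\varrho\le LR\}$. We may then insert $B_{LR}$ in front of every letter without changing $B\gamma$. Each change of vertex thus contributes a factor in $\sL_{n+1}$. An interior path changes vertex at least once, so it is compact. A spanning loop changes vertex at least $n+1$ times, so it is trace-class. Apply Theorem~\ref{thm:main}(2).
\end{proof}

A scalar matrix does not contribute to $A_vSA_w$ for $v\ne w$. So the corollary contains the main theorem of \cite{LT25} for all $n\ge1$.

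The non-trivial examples in \cite{LT25} have a non-zero scalar part, and it is asked there whether an idempotent without scalar part can pair non-trivially. They exclude this for odd $n$, and for translation invariant idempotents on $\Z^d$ with finite-dimensional fibres. It is impossible in general.

\begin{corollary}\label{cor:vanish}
Let $n\ge2$ be even. Let $P$ be an idempotent with propagation bound $R$, such that $PB$ is compact for every bounded Borel set $B$. If $\{\varrho\le LR\}$ is bounded, then $[P;X_1,\dots,X_n]=0$. In particular, all Kubo and Kitaev pairings of $P$ with coarsely transverse data vanish in degree $n$.
\end{corollary}

\begin{proof}
For bounded $B$ we have $(PB_R)(PB)=P^2B=PB$. So the compact operator $PB_R$ is the identity on the range of $PB$, and $PB$ has finite rank. Then $BP=BPB_R$ has finite rank too. As in the previous proof, a spanning loop $\gamma$ of length at most $L$ satisfies $\gamma=B\gamma$ with $B$ bounded. So it has finite rank, and Theorem~\ref{thm:main}(4) applies.
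\end{proof}

\subsection{Off-diagonal decay}

Let $M$ be countable, let $\cH=\bigoplus_{x\in M}\cH_x$, and let $K$ be as in \eqref{eq:K}. Write $|x|$ for the distance from a base point, and $\#(x,t)$ for the number of points within distance $t$ of $x$. Continuum models fit this setting after cutting each $M_v$ into cells of bounded diameter.

\begin{corollary}\label{cor:decay}
Each of the following assumptions implies that the series defining the pairing converges absolutely and that $[T;X_1,\dots,X_n]\in q_n\vol(Y)\Z$.
\begin{enumerate}[\normalfont(a)]
\item {\normalfont(Power-law decay.)} For some $\alpha>d$,
\[
\#(x,t)\le C(1+t)^d,\qquad K(x,y)\le C(1+\dist(x,y))^{-\alpha},\qquad\sum_x(1+\varrho(x))^{d-2\alpha}<\infty .
\]
The last condition is automatic if $\varrho(x)\ge c|x|-C$ with $c>0$.
\item {\normalfont(Mobility gap.)} We have $\#(x,t)\le C(1+t)^d$ and $\varrho(x)\ge c|x|^\kappa-C$ with $c,\kappa>0$. Moreover, there is $\beta\ge0$ such that for every $\mu>0$,
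\[
K(x,y)\le C_\mu(1+|x|)^\beta(1+\dist(x,y))^{-\mu}.
\]
\item {\normalfont(Exponential growth.)} For some $0<s<\mu-h$,
\[
\#(x,t)\le Ce^{ht},\qquad K(x,y)\le Ce^{-\mu\dist(x,y)},\qquad\sum_xe^{-2s\varrho(x)}<\infty .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We show that $\Sigma(\gamma)<\infty$ for every interior loop $\gamma$, of any length $\ell$. This gives (AC$_L$), and it gives (CP$_L$) with $\nu=1$ by Lemma~\ref{lem:AC}(2). Let $x_0,\dots,x_{\ell-1}$ be a tuple occurring in $\Sigma(\gamma)$. Since $\gamma$ leaves every facet,
\begin{equation}\label{eq:far}
\text{for each $i$ there is $j\ne i$ with }\dist(x_i,x_j)\ge\varrho(x_i).
\end{equation}

(a) Put $g(x,y)=(1+\dist(x,y))^{-\alpha}$. As $\alpha>d$, the sums $\sum_zg(x,z)$ are uniformly bounded. One of $\dist(x,z)$, $\dist(z,y)$ is at least $\dist(x,y)/2$, so $\sum_zg(x,z)g(z,y)\le C'g(x,y)$. Use \eqref{eq:far} with $i=0$, and sum over all points other than $x_0$ and $x_j$. This gives
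\[
\Sigma(\gamma)\le C_\ell\sum_x\ \sum_{y:\,\dist(x,y)\ge\varrho(x)}g(x,y)^2\le C_\ell'\sum_x(1+\varrho(x))^{d-2\alpha}<\infty .
\]

(b) Let $t=\max_i|x_i|$. By \eqref{eq:far}, some step of the tuple has length at least $(ct^\kappa-C)/\ell$. So its contribution is at most $C_{\mu,\ell}(1+t)^{\ell\beta-\kappa\mu}$. There are $O((1+t)^{d\ell})$ tuples with $\max_i|x_i|\le t$, and the sum converges once $\mu$ is large.

(c) The number $C'=\sup_x\sum_yK(x,y)e^{s\dist(x,y)}$ is finite. By \eqref{eq:far}, the steps of the tuple have total length at least $2\varrho(x_0)$. Hence $\Sigma(\gamma)\le(C')^\ell\sum_xe^{-2s\varrho(x)}$.
\end{proof}

Rapid decay with polynomially transverse data, as in \cite{LT23,MS}, is the case $\beta=0$ of (b).

\subsection{Sharpness of the decay exponent}

For the standard half-spaces or the standard partition of $\Z^n$, Corollary~\ref{cor:decay}(a) gives quantization for every $\alpha>n$. In even dimensions this is best possible.

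\begin{theorem}\label{thm:sharp}
Let $n=2m\ge2$ and $M=\Z^n$. Suppose that each $M_v$ contains the lattice points of a non-empty open cone. Then there are $c\ne0$ and orthogonal projections $P_\varepsilon$ on $\ell^2(\Z^n)$, for all small $\varepsilon>0$, such that
\[
|P_\varepsilon(x,y)|\le C(1+|x-y|)^{-n},
\]
the operator $\Omega$ of $P_\varepsilon$ has finite rank, and $\Tr\Omega=c\,\varepsilon^n$.
\end{theorem}

\begin{proof}
Let $\cH_0=\ell^2(\mathbb N_0)\otimes\C^m$. Let $S$ be the unilateral shift and let $E_{ij}$ be the matrix units. Consider the $n$ operators
\[
g_1=S^*\otimes E_{11},\quad g_2=E_{12},\quad g_3=E_{22},\quad\dots,\quad g_{n-1}=E_{mm},\quad g_n=S\otimes E_{m1};
\]
for $m=1$ the list is $S^*,S$. A product of all the $g_j$ is non-zero only if it is a cyclic rotation of $g_1\cdots g_n$. The rotations starting with $g_{2j-1}$ and $g_{2j}$ have opposite signs, and they cancel for $j\ge2$. Hence
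\[
\St(g_1,\dots,g_n)=(S^*S-SS^*)\otimes E_{11},
\]
which has trace $1$.

Choose each $h_j$ to be the real or the imaginary part of $g_j$. Modulo finite rank operators, the $h_j$ are $m\times m$ matrices over a commutative ring. The standard polynomial of degree $2m$ vanishes on such matrices, by the Amitsur--Levitzki theorem \cite{AL}. So $\St(h_1,\dots,h_n)$ has finite rank for every choice. By multilinearity, some choice has trace $c\ne0$, and we fix it.

Since $V$ affinely spans $\R^n$, there are real numbers $\lambda_{vj}$ with $\sum_v\lambda_{vj}=0$ and $\sum_vv_i\lambda_{vj}=\delta_{ij}$. Put
\[
a_v=|V|^{-1}+\varepsilon\sum_j\lambda_{vj}h_j .
\]
For small $\varepsilon$ these operators are positive, and their sum is $1$. The $h_j$ are tridiagonal in the index $k\in\mathbb N_0$. By the binomial series, the $(k,k')$-block of $a_v^{1/2}a_w^{1/2}$ has norm at most $C(C\varepsilon)^{|k-k'|}$. For small $\varepsilon$, this is at most $C2^{-n|k-k'|/2}$.

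By the assumption on the $M_v$, we can choose disjoint sets $Z_{k,i,v}\subset M_v$, for $k\in\mathbb N_0$, $1\le i\le m$ and $v\in V$, such that $Z_{k,i,v}$ has at least $2^{nk}$ points and lies in $\{|x|\le C2^k\}$. Let $\iota_v\colon\cH_0\to\ell^2(M_v)$ be the isometry that sends the basis vector $(k,i)$ to the normalized indicator function of $Z_{k,i,v}$. Then $\iota=\sum_v\iota_va_v^{1/2}$ is an isometry with $\iota^*A_v\iota=a_v$. Put $P_\varepsilon=\iota\iota^*$.

For $x\in Z_{k,i,v}$ and $y\in Z_{k',i',w}$, we get
\[
|P_\varepsilon(x,y)|\le C\,2^{-n|k-k'|/2}\,2^{-n(k+k')/2}=C\,2^{-n\max(k,k')}\le C'(1+|x-y|)^{-n},
\]
and all other entries vanish. Finally, $\iota^*X_j\iota$ is a scalar plus $\varepsilon h_j$. By \eqref{eq:St},
\[
\Omega=\varepsilon^n\,\iota\,\St(h_1,\dots,h_n)\,\iota^* .\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:sharp} also shows that quantization does not follow from $\Omega$ alone being trace-class, so a condition on individual loops is needed. Our proof gives no explicit value of $L(n)$, and we do not know whether $L(n)=n+1$ is possible in general. We have identified the integer as the degree \eqref{eq:index}, but have not compared it with the Dirac-type index pairings of \cite{LT25,MS}.
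\end{remark}

\end{document}
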